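\documentclass[a4paper]{article}
\usepackage[utf8]{inputenc}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[hidelinks]{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lm}[thm]{Lemma}
\newtheorem{res}[thm]{Result}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{df}[thm]{Definition}
\newtheorem{prob}[thm]{Problem}

\newcommand{\FF}{\mathbb F}
\newcommand{\fq}{\FF_q}
\newcommand{\PP}{\mathbb P}
\newcommand{\mf}{\mathcal F}
\newcommand{\mg}{\mathcal G}
\newcommand{\mo}{\mathcal O}
\newcommand{\pts}{\mathcal P}
\newcommand{\uf}{\mathcal U}
\newcommand{\dd}{\mathrm d}
\newcommand{\forms}{\fq[X,Y]_k}
\DeclareMathOperator{\hgt}{ht}
\DeclareMathOperator{\Res}{Res}
\DeclareMathOperator{\End}{End}
\renewcommand{\phi}{\varphi}
\renewcommand{\leq}{\leqslant}
\renewcommand{\geq}{\geqslant}

\title{A linear bound for $k$-intersecting families of polynomials\\ over finite fields}
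\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
A family of homogeneous polynomials of degree $k$ in $\mathbb F_q[X,Y]$ is \emph{$k$-intersecting} if any two of its members agree in $k$ points of the projective line over $\mathbb F_q$. The known upper bounds on the size of such a family are quadratic in $q$, and Adriaensen asked whether there is a linear one. We prove that there is: for every $k\geq 2$ and every prime power $q$, such a family has at most $C_kq$ members. We also show that $C_k$ must exceed $1$ for every $k$, whereas additive families have at most $q$ members.

The proof is geometric. An unstable vector bundle shows that a family of superlinear size is interpolated by rational functions of degree $O(q)$. Descent along the Frobenius map then produces a differential equation whose singularities are incompatible with the members meeting transversally.
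\end{abstract}

\paragraph{Keywords:} Intersection problems, Erd\H os-Ko-Rado theorem, Polynomials, Reed-Solomon codes, Algebraic surfaces, Hasse derivatives.

\paragraph{MSC:} 05D05, 11T06, 14G15, 14J60, 51E22.

\section{Introduction}

Our main result is Theorem \ref{Thm:Main}, which determines the order of magnitude of the largest $k$-intersecting families of polynomials of degree $k$. We first recall the general setting. We then review what is known for polynomials and state our results. The Introduction ends with an outline of the proof.

\subsection{General intersection problems}

A family of blocks in an incidence structure is \emph{$t$-intersecting} if any two of them share at least $t$ points. The obvious examples are the \emph{$t$-stars}, which consist of the blocks through $t$ given points. Ever since the theorem of Erd\H os, Ko and Rado \cite{EKR}, the basic question has been how the largest $t$-intersecting families compare with the $t$-stars.

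\subsection{Intersection problems for polynomials}

Let $q$ be a power of the prime $p$, and let $\forms$ be the space of homogeneous polynomials of degree $k$.

\begin{df}
A family $\mf\subseteq\forms$ is \emph{$t$-intersecting} if the difference of any two distinct members vanishes in at least $t$ points of $\PP^1(\fq)$.
\end{df}

For $t=1$ the extremal families are known and satisfy stability theorems \cite{Adr22a,Adr22b,ACW,Adr25}. Asgarli, Csajb\'ok and Yip \cite{ACY} recently classified the extremal families of polynomials in several variables. For general $t$, a $t$-star has $q^{k+1-t}$ members, and the following is known.

\begin{res}[{\cite[Proposition 1.5]{Adr25}}]\label{Res:Known}
Let $2\leq k<q$, and let $\mf\subseteq\forms$ be $t$-intersecting. If $t<k$, then $|\mf|\leq q^{k+1-t}$. If $t=k$, then $|\mf|<\frac{q^2-1}{k}+1$.
\end{res}

Thus the maximum size is known unless $t=k$, where the bound exceeds the size of a star by a factor of order $q$. The quadratic bound goes back to an argument of Blokhuis and Bruen \cite{BB} on pairwise intersecting circles. For $k=3$, eigenvalue methods have improved only its lower order terms \cite[Appendix A]{Adr25}. In the other direction, there are examples of size $(3q-1)/2$ for $k=2$ and $q$ odd \cite[Proposition 4.6.1]{thesis}. Adriaensen \cite[Problem 6.3]{Adr25} asked whether the upper bound can be made linear. We show that it can, for every degree and in every characteristic.

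\begin{thm}\label{Thm:Main}
For every $k\geq2$ there is a constant $C_k$ such that, for all prime powers $q$, every $k$-intersecting family in $\forms$ has at most $C_kq$ members.
\end{thm}

Equivalently, in an extended Reed-Solomon code of fixed dimension at least $3$, a set of codewords that are pairwise at minimum distance has size $O(q)$. The theorem fails for $k=1$, where all $q^2$ polynomials intersect pairwise. The proof uses compactness and gives no explicit value of $C_k$.

The problem concerns incidences between points and curves, for which bounds of Szemer\'edi-Trotter type in positive characteristic have recently been found \cite{Lewko,MX}. These do not apply directly. Any $n$ graphs of polynomials have exactly $nq$ incidences with the points of $\fq^2$, so there is no excess of incidences to exploit.

We complement Theorem \ref{Thm:Main} with two elementary facts about the constant.

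\begin{prop}\label{Prop:Constant}
Let $k\geq2$.
\begin{enumerate}
\item Let $q\equiv1\pmod k$ be sufficiently large, with $(q-1)/k$ odd if $k$ is even. Then $\forms$ contains a $k$-intersecting family of size $\frac{k+1}{k}(q-1)+1$.
\item For every $q$, a $k$-intersecting family in $\forms$ that is closed under addition has at most $q$ members.
\end{enumerate}
\end{prop}

\subsection{Overview of the proof strategy and the paper}

The graphs $y=f(x)$ of a $k$-intersecting family meet only in rational points, and they do so transversally. After blowing up these points, the graphs are disjoint. Section \ref{Sec:Prel} describes the resulting surface. Suppose that the number of graphs is much larger than $q$.
\begin{enumerate}
\item We find rational functions $\phi_0,\dots,\phi_k$ of degree $O(q)$ whose values on the graph of $f$ are the coefficients of $f$. This is done in Section \ref{Sec:Interpolation}. We use the vector bundle method for extending maps from a curve to a surface, which is due to Bogomolov, Reider and Lazarsfeld \cite{Bog,Reider,Laz}. See also Serrano \cite{Serrano} and, for positive characteristic, Shepherd-Barron \cite{SB}.
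\item An identity of degree $O(q)$ that holds on a typical graph holds on the whole plane. In Section \ref{Sec:Generic} we formalise this with an ultraproduct.
\item We deduce that a typical member satisfies a second order differential equation whose coefficients have degree $o(q)$. This is done in Section \ref{Sec:ODE}. As in the work of St\"ohr and Voloch \cite{SV}, the identity $y^q=f(x^q)$ is the main input.
\item From this equation we obtain a curve $N$ on which a typical graph has at least a constant times $\deg N$ base points of the $\phi_j$. There are only $O(q\deg N)$ base points over $N$, and the graphs are disjoint, so there are $O(q)$ graphs. This is done in Section \ref{Sec:Proof}.
\end{enumerate}
Several times we extract as many $p$th roots as possible and then differentiate. This device is familiar from R\'edei's work on lacunary polynomials \cite{Redei} and from diophantine geometry over function fields \cite{Voloch}. Proposition \ref{Prop:Constant} is proved in Section \ref{Sec:Constant}, and Section \ref{Sec:Conclusion} lists open problems.

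\section{Preliminaries}\label{Sec:Prel}

The degree $k\geq2$ is fixed, and implied constants may depend on it. We write $\FF$ for the algebraic closure of $\fq$, and $u=x^q-x$. A form $F\in\forms$ is identified with $f(x)=F(x,1)$.

\subsection{Rational functions}

The \emph{degree} of a rational function in one variable is the larger of the degrees of its numerator and denominator, in lowest terms. The \emph{height} $\hgt W$ of $W\in\FF(x,y)$ is defined in the same way, giving $x$ weight $1$ and $y$ weight $k$. If $\deg f\leq k$, then $W(x,f(x))$ has degree at most $\hgt W$, with equality for general $f\in\FF[x]$. The \emph{level} of a finite set of rational functions over $\FF$, not all constant, is the largest power $J$ of $p$ such that all of them are $J$th powers.

We write $f^{[j]}$ for the $j$th Hasse derivative of a polynomial, so that $f(x+\tau)=\sum_j f^{[j]}(x)\tau^j$. On $\FF(x)$ the same operators are denoted by $\dd^{(j)}$, with $\dd=\dd^{(1)}$. Hasse derivatives extend uniquely to separable algebraic extensions.

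The following standard facts are consequences of Gauss's lemma and B\'ezout's identity.

\begin{res}\label{Res:Degrees}
Let $\kappa$ be a field and $h\geq1$. Let $A,B\in\kappa(x)[T]$ be non-zero coprime polynomials of bounded degree whose coefficients have degree $O(h)$. Let $\sigma\in\kappa(x)$ with $A(\sigma)B(\sigma)\neq0$.
\begin{enumerate}
\item The coefficients of the monic factors of $A$ have degree $O(h)$.
\item $\deg\big(A(\sigma)/B(\sigma)\big)=\deg_T(A/B)\cdot\deg\sigma+O(h)$.
\item If $\sigma$ is a polynomial and $\deg_TA>0$, then $A(\sigma)$ has at least $\deg\sigma-O(h)$ zeros on the affine line, and shares only $O(h)$ of them with $B(\sigma)$. Zeros are counted with multiplicity.
\end{enumerate}
\end{res}

\subsection{The surface of a family}

We refer to \cite[Chapter V]{Hartshorne} for surfaces. Let $S_0$ be the Hirzebruch surface over $\FF$ that compactifies the two charts $(x,y)$ and $(1/x,y/x^k)$. Points of the first chart are called \emph{affine}. For $\deg f\leq k$, the closure $C_f$ of the graph of $f$ has a nef class $H$, with $H^2=k$ and $K_{S_0}\cdot H=-k-2$.

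Let $\mf$ be a $k$-intersecting family of size $n$. Any two of its graphs meet transversally, in $k$ rational points. In particular, members through a common affine point have distinct slopes there, and $n\leq q^2$. Let $\pts$ be the set of rational points on the graphs, and let $r_P\geq1$ be the number of graphs through $P\in\pts$. Then $|\pts|\leq q(q+1)$, and double counting gives
\begin{equation}\label{Eq:Moments}
\sum_P r_P=n(q+1),\qquad \sum_P r_P^2=kn^2+n(q+1-k)\leq kn^2+nq.
\end{equation}
Let $S$ be the blow-up of $S_0$ in $\pts$, with exceptional curves $E_P$. For affine $P$, the slope is a coordinate on $E_P$. We keep the notation $H$ for the pull-back of $H$, and $C_f$ for the strict transforms. \emph{On $S$, the curves $C_f$ are pairwise disjoint.} Put
\[
D=\sum_{f\in\mf}C_f\equiv nH-\sum_Pr_PE_P,\qquad E=\sum_PE_P,\qquad \Delta=D+E.
\]
The curve $\Delta$ is nodal. It is nef, since $\Delta\cdot C_f=k$ and $\Delta\cdot E_P=r_P-1$. If $n\geq q$, then $\Delta^2\geq nq-q^2$.

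Call a real divisor class $B$ \emph{positive} if $B^2>0$ and $B\cdot H>0$.

\begin{res}[Hodge index theorem {\cite[V.1.9]{Hartshorne}}]
If $B$ is positive, then $(A\cdot B)^2\geq A^2B^2$ for every class $A$. Moreover, $A\cdot B>0$ if $A$ is positive, and $A\cdot B\geq0$ if $A$ is nef.
\end{res}

For $W\in\FF(x,y)$, let $A_W$ be the polar divisor of $W$ on $S$, and put $m_P(W)=A_W\cdot E_P$. This divisor is nef. The \emph{base points} of $W$ are the points where the map $W\colon S\dashrightarrow\PP^1$ is undefined. They support the base scheme, which is the intersection of the zero divisor and the polar divisor and has length $A_W^2$. For a smooth curve $\Gamma\subset S$, let $\iota_\Gamma(W)$ be the length of the intersection of $\Gamma$ with the base scheme.

\begin{lm}\label{Lm:Pencil}
Let $W$ have height $h$, and write $A=A_W$ and $m_P=m_P(W)$.
\begin{enumerate}
\item $A\cdot H=h$ and $A^2+\sum_Pm_P^2\leq h^2/k$. Also $\sum_{P\in C_f}m_P\leq h$ for all $f\in\mf$.
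\item The map $\Gamma\to\PP^1$ induced by $W$ has degree $A\cdot\Gamma-\iota_\Gamma(W)$. Also $\sum_f\iota_{C_f}(W)\leq A^2$.
\item If $N\in\FF[x,y]$ is non-zero, then at most $h\cdot\hgt N$ base points of $W$ lie over the affine curve $N=0$.
\item If $n\geq2q$, then $h\leq4k\left(\frac{A\cdot D}{n}+\frac{A\cdot E}{q}\right)$.
\end{enumerate}
\end{lm}

\begin{proof}
(1) Restricting to a general graph gives $A\cdot H=h$. The first inequality is the Hodge index theorem on $S_0$. The second says that $A\cdot C_f\geq0$.

(2) The degree is obtained by removing the fixed part of the restricted pencil. The inequality holds because the $C_f$ are disjoint.

(3) A general member of the pencil contains all base points, no $E_P$, and no component of $N$. Its number of points over an affine point is at most the multiplicity of its image there. Now apply B\'ezout's theorem.

(4) Put $B=D+\frac nqE-\frac n{4k}H$. By \eqref{Eq:Moments}, $\sum_P(r_P-n/q)^2\leq(k-1)n^2+nq$. Hence
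\[
B^2\geq kn^2\left(1-\tfrac1{4k}\right)^2-(k-1)n^2-nq>\tfrac12n^2-nq\geq0.
\]
So $B$ is positive, and $A\cdot B\geq0$ is the desired inequality.
\end{proof}

\section{Interpolating the family}\label{Sec:Interpolation}

We first show that a map of small degree on $\Delta$ largely comes from a rational function on $S$. The map is allowed to be discontinuous at some nodes.

\begin{lm}\label{Lm:Extension}
For every $c$ there is a $c'$ with the following property. Suppose that $n\geq c'q$. For each component $\Gamma$ of $\Delta$, let $\psi_\Gamma\colon\Gamma\to\PP^1$ be a morphism, where no $\psi_{C_f}$ is identically $\infty$. Let $\gamma$ be the sum of their degrees plus the number of nodes of $\Delta$ at which the two morphisms disagree. If $\gamma\leq cq^2$, then some rational function of height at most $c'q$ restricts to $\psi_{C_f}$ for more than $n/2$ members $f$.
\end{lm}

\begin{proof}
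Take $c'\geq 2$ so large that $\Delta^2>4\gamma$. Write $\psi_\Gamma=s_1/s_0$, where $s_0,s_1$ generate $\psi_\Gamma^*\mo(1)$. Let $V$ be the kernel of
\[
\mo_S^2\to\bigoplus_\Gamma\psi_\Gamma^*\mo(1),\qquad(a_0,a_1)\mapsto(a_0s_1-a_1s_0)_\Gamma.
\]
The image is pure of dimension one, so $V$ is a vector bundle of rank two with $c_1(V)=-\Delta$. The cokernel has length one at each node where the morphisms agree, and vanishes elsewhere. Hence the image has Euler characteristic $\chi(\mo_\Delta)+\gamma$, and Riemann-Roch gives $c_2(V)=\gamma$.

Since $K_S\cdot H<0$, there is an ample class $H'$ with $K_S\cdot H'<0$. If $V$ were slope stable with respect to $H'$, then $h^0(\End V)=1$ and $h^2(\End V)=\dim\operatorname{Hom}(V,V\otimes K_S)=0$. But $\chi(\End V)=4+\Delta^2-4\gamma>1$. So $V$ has a saturated subsheaf $\mo(-M)$ with $(\Delta-2M)\cdot H'\geq0$.

Computing $c_2(V)$ from this subsheaf gives $M\cdot(\Delta-M)\leq\gamma$. Thus $(\Delta-2M)^2\geq\Delta^2-4\gamma>0$, and $\Delta-2M$ is positive. It follows that $M\cdot H<kn/2$. The Hodge index theorem also gives $(\Delta-2M)\cdot\Delta\geq\Delta^2-4\gamma$, that is, $M\cdot\Delta\leq2\gamma$.

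The inclusion $\mo(-M)\to\mo_S^2$ is a non-zero pair $(a_0,a_1)$ of sections of $\mo(M)$. As $M\cdot H<kn/2$, this pair vanishes on fewer than $n/2$ curves $C_f$. On every other $C_f$, the function $W=a_1/a_0$ restricts to $\psi_{C_f}$. Finally, $M-A_W$ is effective and $\Delta$ is nef, so $A_W\cdot\Delta\leq2\gamma$. Lemma \ref{Lm:Pencil} (4) gives $\hgt W\leq8kcq$.
\end{proof}

\begin{prop}\label{Prop:Interpolation}
If $n/q$ is sufficiently large, then there is a polynomial $\phi(z)=\sum_{j=0}^k\phi_jz^j$, with coefficients $\phi_j\in\FF(x,y)$ of height $O(q)$, whose restriction to $C_f$ equals $f(z)$ for at least $2^{-k}n$ members $f\in\mf$.
\end{prop}

\begin{proof}
We construct functions $W_0=y,W_1,\dots,W_k$ of height $O(q)$ such that $W_m$ restricts to $f^{[m]}(x)$ on $C_f$. In each step we discard at most half of the family, and redefine $S$ accordingly. At the end we take $\phi(z)=\sum_mW_m(z-x)^m$.

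Suppose that $W_0,\dots,W_{m-1}$ are given. On $C_f$ we have
\begin{equation}\label{Eq:Frobenius}
y^q=f(x^q)=\sum_iu^if^{[i]}(x).
\end{equation}
Hence $\rho=u^{-m}\big(y^q-\sum_{i<m}u^iW_i\big)$ has height $O(q)$, and restricts on $C_f$ to a polynomial congruent to $f^{[m]}$ modulo $u$. Let $\psi_{C_f}=f^{[m]}$. Let $\psi_{E_P}$ be induced by $\rho$ if $P$ is affine, and constant otherwise. These maps can disagree only at base points of $\rho$ and at the $n$ nodes over $x=\infty$. By Lemma \ref{Lm:Pencil} (1, 2),
\[
\gamma\leq(k+1)n+\sum_Pm_P(\rho)=O(q^2).
\]
Lemma \ref{Lm:Extension} now provides $W_m$.
\end{proof}

\section{A generic member of a large family}\label{Sec:Generic}

From here to the end of Section \ref{Sec:Proof}, we assume that Theorem \ref{Thm:Main} fails for $k$. Then there are $k$-intersecting families $\mf_\ell$ over fields of order $q_\ell$ with $|\mf_\ell|/q_\ell\to\infty$. By passing to subfamilies, we may assume that the polynomial $\phi$ of Proposition \ref{Prop:Interpolation} interpolates all members of $\mf_\ell$.

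\subsection{The fields}

Let $I=\{(\ell,f):f\in\mf_\ell\}$. Call a subset of $I$ \emph{negligible} if, for some constant $C$, it contains at most $Cq_\ell$ members of each $\mf_\ell$. The negligible sets form a proper ideal, so we can fix an ultrafilter $\uf$ on $I$ containing none of them.

From now on all objects are indexed by $I$, we drop the index, and a statement is understood to hold on a set in $\uf$. In particular, $f$ denotes the \emph{generic member}. We write $a=O(b)$ if $a\leq Cb$ for some real constant $C$, and $a=o(b)$ if this holds for every constant $C>0$. A number is \emph{unbounded} if it is not $O(1)$. Thus $q$ and $n/q$ are unbounded, while $p$ may or may not be. An object is \emph{global} if it depends only on $\ell$. By construction,
\begin{center}
\emph{$f$ lies in no global set of $O(q)$ members.}
\end{center}

Let $\Omega$ be the ultraproduct of the fields $\FF(x)$, viewed as the function fields of the curves $C_f$. Let $K$ be the field of global elements of $\FF(x,y)$ of height $O(q)$. A non-zero polynomial of height $O(q)$ vanishes on $O(q)$ graphs. So restriction to $C_f$ is a field embedding $K\to\Omega$, which we treat as an inclusion. Then $y=f(x)$ and $\phi(z)=f(z)$, and
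\[
b:=f'(x)
\]
is an element of $K$. For $W\in K$, we write $\hgt W$ for its height on the plane and $\deg W$ for its degree on $C_f$.

Let $L\subset K$ be the subfield of elements of height $o(q)$. For global $h$ with $1\leq h=o(q)$, let $L_h\subseteq L$ be the subfield of elements of height $O(h)$. Let $K_0$ be the field of global constants. All these fields are stable under the partial Hasse derivatives in $x$ and $y$. They are algebraically closed in $K$ by Result \ref{Res:Degrees} (1). We denote the first partial derivatives by $\partial_x$ and $\partial_y$, and let them act coefficientwise on rational functions in further variables.

Finally, let $\Omega_\infty$ consist of the elements of $\Omega$ killed by $\dd^{(j)}$ for every fixed $j\geq1$. Equivalently, these are the elements that are $J$th powers for some unbounded power $J$ of $p$. The field $\Omega_\infty$ is perfect and algebraically closed in $\Omega$. A non-zero element of $K\cap\Omega_\infty$ has only $o(q)$ distinct zeros on $C_f$.

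\subsection{Counting lemmas}

We say that a property holds at \emph{almost all points} if it holds at all but $o(q)$ of the $q$ affine rational points of $C_f$.

\begin{lm}\label{Lm:Counting}
\begin{enumerate}
\item Given a global set of $O(q^2)$ pairs $(P,g)\in\pts\times\mf$, the pair $(P,f)$ lies outside it for almost all $P$.
\item A global set of $o(q^2)$ points of $\pts$ contains only $o(q)$ points of $C_f$.
\item Let $t\in\Omega$ be represented by polynomials $t_g$, $g\in\mf$, which take distinct values at each affine $P\in\pts$ for the members $g$ through $P$. Then $t$ is transcendental over $L$. In particular, $b$ is transcendental over $L$.
\item If $W\in L$, then $\hgt W\leq8k\deg W$.
\end{enumerate}
\end{lm}

\begin{proof}
(1) For fixed $\epsilon>0$, only $O(q)$ members occur in at least $\epsilon q$ pairs.

(2) Suppose that $n'\geq q$ members each contain at least $\epsilon q$ points of the set. Applying \eqref{Eq:Moments} to these members, Cauchy-Schwarz gives $\epsilon qn'\leq o(q)\sqrt{k+1}\,n'$, which is false.

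(3) Suppose that $t$ is a root of a non-zero $R\in L[T]$. We may take the coefficients to be polynomials. The relation holds for a global set $\mg$ of members containing $f$. If the leading coefficient does not vanish at $P$, then at most $\deg_TR$ members of $\mg$ pass through $P$. This accounts for $O(q^2)$ pairs, which include $(P,f)$ for almost all $P$. That contradicts (1).

(4) Put $h=\hgt W$, and suppose that $W$ has degree less than $h/(8k)$ on at least $2q$ graphs. Apply Lemma \ref{Lm:Pencil} to the subfamily formed by these. It gives $h\leq h/2+8kh^2/q$, contradicting $0<h=o(q)$.
\end{proof}

From now on, a \emph{base point} without further qualification is a base point of one of $\phi_0,\dots,\phi_k$. Each $\phi_j$ is constant and finite along $C_f$, so all $\phi_j$ are regular at every point of $C_f\subset S$ that is not a base point. The sum of $\iota_{C_g}(\phi_j)$ over all $g\in\mf$ is $O(q^2)$. As in the proof of (1), it follows that
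\begin{equation}\label{Eq:Few}
\iota_{C_f}(\phi_j)=o(q).
\end{equation}
The next lemma is the source of the final contradiction.

\begin{lm}\label{Lm:Final}
There is no non-zero global polynomial $N\in\FF[x,y]$ such that $C_f$ contains $Z\geq1$ base points over the affine curve $N=0$, where $\hgt N=O(Z)$.
\end{lm}

\begin{proof}
By Lemma \ref{Lm:Pencil} (3), there are $O(q\hgt N)$ base points over $N=0$. The graphs are disjoint on $S$. So for fixed $\epsilon>0$, only $O(q)$ of them contain at least $\epsilon\hgt N$ of these points.
\end{proof}

\subsection{The normal derivative}

Put $v(z)=\partial_y\phi(z)=\sum_jv_jz^j$. The identities $\phi(x)=y$ and $\phi(x^q)=y^q$ hold in $\Omega$, hence in $K$. Differentiating them gives
\begin{equation}\label{Eq:v}
v(x)=1,\qquad v(x^q)=0.
\end{equation}
Among any $k+1$ global elements of $\fq$ there is one, say $a$, with $v(a)\neq0$. The substitution $g(z)\mapsto z^kg(a+1/z)$ is induced by an automorphism of $S_0$, and preserves all our assumptions. It replaces $v(z)$ by a multiple of $z^kv(a+1/z)$. So we may and do assume that
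\begin{equation}\label{Eq:deg v}
\deg_zv=k.
\end{equation}

Near any point of $C_f\subset S$ over the affine plane, $x$ and $\beta=(y-f(x))/u$ are local coordinates, and $\partial\phi_j/\partial\beta=uv_j$. Locally $\phi_j$ is a constant plus $\beta a_1/a_0$, where $\beta a_1$ and $a_0$ define the base scheme. Thus $uv_j=a_1/a_0$ on $C_f$. At infinity the same holds with $x^{k-1}$ in place of $u$. With \eqref{Eq:Few}, this proves the following.

\begin{lm}\label{Lm:Poles}
Every finite pole of $uv_j$ on $C_f$ is a base point. These poles, together with the pole of $v_j$ at infinity, have total order $o(q)$. In particular, $\partial_yb=v'(x)$ has degree at most $q+o(q)$.
\end{lm}

\section{A differential equation of small height}\label{Sec:ODE}

In this section we show that every $f^{[i]}(x)$ is a polynomial in $b$ with coefficients in $L$. We then compute $v$ from these polynomials.

\subsection{The slope function near a rational point}

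\begin{lm}\label{Lm:Radial}
For almost all $P$, the function $b\in K$ restricts to the slope on $E_P$, and $ub$ is regular at $P$ as a function on the plane.
\end{lm}

\begin{proof}
Put $A=A_b$, $m_P=m_P(b)$, $h=\hgt b$ and $\lambda=h/(kn)$. By Lemma \ref{Lm:Pencil}, $A\cdot D\leq kn+A^2=O(q^2)$. Using $\sum_Pm_Pr_P=nh-A\cdot D$ and \eqref{Eq:Moments}, we find
\begin{align}
A^2+\sum_P(m_P-\lambda r_P)^2&\leq\frac{h^2}k-2\lambda(nh-A\cdot D)+\lambda^2(kn^2+nq)\notag\\
&=2\lambda A\cdot D+\lambda^2nq=O(q^3/n)=o(q^2).\label{Eq:Near}
\end{align}
For $a\in\PP^1(\fq)$, let $V_a\subset S$ be the strict transform of the fibre $x=a$. On a general fibre, $b$ has degree at most $h/k$. So \eqref{Eq:Near} and Cauchy-Schwarz give
\begin{equation}\label{Eq:Fibres}
\sum_aA\cdot V_a\leq\frac{(q+1)h}k-\sum_Pm_P=\sum_P(\lambda r_P-m_P)=o(q^2).
\end{equation}

Call an affine point $P\in\pts$ \emph{radial} if $b$ has no base point on $E_P$ and restricts to the slope there. By \eqref{Eq:Near}, only $o(q^2)$ curves $E_P$ contain a base point of $b$. On any other $E_P$, the function $b$ has degree $m_P$ and agrees with the slope at $r_P$ points. Then either $P$ is radial or $r_P\leq m_P+1$. As $\sum_P(m_P+1)=O(q^2)$, Lemma \ref{Lm:Counting} (1, 2) shows that almost all points are radial.

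Let $P$ be a radial point on the fibre $x=a$. Then $A\cdot E_P=1$, and $A$ passes through $E_P\cap V_a$. If $V_a$ is not a component of $A$, this fibre therefore has at most $A\cdot V_a$ radial points. By \eqref{Eq:Fibres} and Lemma \ref{Lm:Counting} (2), we may assume that $V_a$ is a component of $A$. It is then the only component meeting $E_P$, and it has multiplicity one. Hence $ub$ is regular at $P$.
\end{proof}

\subsection{A relation at the Frobenius image}

For $1\leq i\leq k$, put $c_i=f^{[i]}(x^q)$. These are elements of $K'=K\cap\Omega_\infty$.

\begin{lm}\label{Lm:Relation}
\begin{enumerate}
\item $\partial_yc_1\neq0$, and $\partial_yW/\partial_yc_1\in K'$ for all $W\in K'$.
\item There are $R_i\in K(T)$ with $c_i=R_i(c_1)$, whose coefficients are $J$th powers in $\FF(x,y)$ for an unbounded power $J$ of $p$.
\end{enumerate}
\end{lm}

Here and below, the coefficients of a rational function are those of its reduced form with monic denominator.

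\begin{proof}
(1) For almost all $P$, the point $\tilde P=C_f\cap E_P$ is not a base point. Then $c_1-b$ is regular at $\tilde P$ and divisible by $u$. By Lemma \ref{Lm:Radial}, $c_1$ restricts to the slope on $E_P$. So $x$ and $c_1$ are local coordinates at $\tilde P$, and in particular they form a separating transcendence basis of $\FF(x,y)$. Let $D_1^{(j)}$ and $D_2^{(j)}$ be the partial Hasse derivatives with respect to this basis. They commute. They also preserve $K$, since they can be expressed rationally in the partial Hasse derivatives in $x$ and $y$.

For fixed $r$, the substitution $(x,y)\mapsto(x+\tau,\phi(x+\tau))$ defines a homomorphism $\FF(x,y)\to\FF(x,y)[\tau]/(\tau^r)$. It sends $W\in K$ to $\sum_j\dd^{(j)}W\tau^j$. It sends $x$ to $x+\tau$ and fixes $c_1$, so by separability it is the Taylor map of $D_1$. Hence $D_1^{(j)}=\dd^{(j)}$ on $K$, and every $D_2^{(j)}$ preserves $K'$. This proves (1), as $D_2^{(1)}=(\partial_yc_1)^{-1}\partial_y$.

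(2) Fix $i$, and put $\gamma_j=D_2^{(j)}c_i\in K'$ and $\Gamma(T)=\sum_j\gamma_jT^j$. By Lemma \ref{Lm:Pencil} (1), there is a constant $M$ such that $m_P(c_i)\leq M$ for at least $q/2$ of the points $P$ above. At such a point, $\sum_j\gamma_j(\tilde P)T^j$ is the Taylor series of $c_i|_{E_P}$, a rational function of degree at most $M$. So every minor of order $M+2$ of the Hankel matrix $(\gamma_{j+j'})$ vanishes at $\tilde P$. These minors lie in $K'$ and have at least $q/2$ distinct zeros on $C_f$, so they are zero. By Kronecker's criterion, $\Gamma\in K'(T)$.

Put $R_i(T)=\Gamma(T-c_1)\in K'(T)$, so that $R_i(c_1)=c_i$. The Taylor map $\sum_j\tau^jD_2^{(j)}$ sends $\Gamma(T)$ to $\Gamma(T+\tau)$ and $c_1$ to $c_1+\tau$. It therefore fixes $R_i$, and hence its coefficients. These coefficients are thus killed by $D_1^{(j)}$ and $D_2^{(j)}$ for every fixed $j\geq1$, which proves (2).
\end{proof}

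\subsection{The equation}

\begin{lm}\label{Lm:Differentiate}
Let $L'$ be $L$ or some $L_h$. Let $t$ be an element of the separable closure of $\Omega$ that is transcendental over $L'$. Let $R\in L'(T)$, with $\partial_xR$ and $\partial_yR$ not both zero. Suppose that $\dd t=\dd(R(t))=0$, and that all Hasse derivatives of $t$ and of $R(t)$ lie in $L'(t)$. Then $f^{[j]}(x)\in L'(t)$ for all $j$.
\end{lm}

\begin{proof}
We have $0=(\partial_xR)(t)+b\,(\partial_yR)(t)$. As $t$ is transcendental, this forces $(\partial_yR)(t)\neq0$. By the chain rule, $\dd^{(j)}(R(t))$ equals $f^{[j]}(x)(\partial_yR)(t)$ plus a polynomial over $L'(t)$ in the $f^{[i]}(x)$ with $i<j$. The lemma follows by induction on $j$.
\end{proof}

\begin{prop}\label{Prop:ODE}
For $0\leq i\leq k$ there is a polynomial $G_i\in L[T]$ of degree at most $i$ such that $f^{[i]}(x)=G_i(b)$.
\end{prop}

\begin{proof}
\emph{Step 1: a rational parametrisation over $L$.}
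Let $J\leq q$ be the largest power of $p$ such that all coefficients of the $R_i$ are $J$th powers. It is unbounded. We use an asterisk for taking $J$th roots of coefficients, so that $R_i^*\in L(T)$. Put $\xi=x^{q/J}\in L$ and $t=(f^*)'(\xi)$. At a rational point, $t$ is the $J$th root of the slope. So $t$ is transcendental over $L$ by Lemma \ref{Lm:Counting} (3). Taking $J$th roots in \eqref{Eq:Frobenius} and Lemma \ref{Lm:Relation} gives
\[
f^*(\xi)=y^{q/J},\qquad(f^*)^{[i]}(\xi)=R_i^*(t)\quad(1\leq i\leq k).
\]
Hence the coefficients of $f^*$ lie in $L(t)$.

We claim that $f^{[j]}(x)\in L(t)$ for all $j$. If $J=q$, this holds because $f^*=f$. If $J<q$, then some $R_i^*$ has a coefficient that is not a $p$th power. Both $t$ and $R_i^*(t)$ are polynomials in $\xi$ whose coefficients are constants lying in $L(t)$, and $\dd\xi=0$. So Lemma \ref{Lm:Differentiate} proves the claim.

We can therefore write $B_0(t)f^{[i]}(x)=B_i(t)$ for $1\leq i\leq k$. Here $B_0\neq0$, and the $B_i\in L[T]$ have polynomials in $x,y$ as coefficients.

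\emph{Step 2: polynomiality.}
Take $G_0=y$ and $G_1=T$, and suppose that $G_0,\dots,G_{m-1}$ have been found. By \eqref{Eq:Frobenius},
\[
\rho:=y^q-\sum_{i<m}u^iG_i(b)=\sum_{i\geq m}u^if^{[i]}(x).
\]
This identity and those for the $B_i$ hold for a global set $\mg$ of members containing $f$. Since $\rho$ is a polynomial over $L$ in $u$ and $ub$, apart from the term $y^q$, it is regular at almost all $P$ by Lemma \ref{Lm:Radial}. Fix a large constant $M$. By Lemma \ref{Lm:Counting} (1), almost all $P$ lie on more than $M$ members of $\mg$.

At such a point $P$, the function $\rho$ vanishes to order at least $m$ along more than $M$ graphs with distinct slopes. So its Taylor expansion at $P$ has no terms of degree less than $m$. Comparing the terms of degree $m$, we find a polynomial $\pi_P$ of degree at most $m$ with $g^{[m]}(x_P)=\pi_P(g'(x_P))$ for all $g\in\mg$ through $P$. These members give more than $M$ distinct values of $t$. If $M$ is large enough, it follows that the polynomials
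\[
B_mB_0^{m-1},\qquad B_1^jB_0^{m-j}\quad(0\leq j\leq m)
\]
become linearly dependent when their coefficients are evaluated at $P$.

The maximal minors of their coefficient matrix lie in $L$ and vanish at almost all points, so they are zero. The polynomials are therefore linearly dependent over $L$. Substituting $t$ gives a linear relation over $L$ between $f^{[m]}(x)$ and $1,b,\dots,b^m$. It involves $f^{[m]}(x)$, because $b$ is transcendental over $L$.
\end{proof}

Define
\[
\Phi(z,s)=\sum_{i=0}^k(z-x)^iG_i\Big(\frac s{z-x}\Big),\qquad\Theta=\frac{\partial\Phi}{\partial s},\qquad\theta(z)=\Theta\big(z,b(z-x)\big).
\]
By Proposition \ref{Prop:ODE}, $\Phi\in L[z,s]$ has total degree at most $k$, and
\begin{equation}\label{Eq:Phi}
f(z)=\Phi\big(z,b(z-x)\big),\qquad\theta(x)=1.
\end{equation}
As $b$ is transcendental over $L$, the substitution $s=b(z-x)$ turns a polynomial in $L[z,s]$ of total degree $r$ into a polynomial of degree $r$ in $z$.

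\begin{prop}\label{Prop:theta}
\begin{enumerate}
\item $uv(z)=-\theta(z)(z-x^q)$. In particular, $\Theta$ has total degree $k-1$.
\item Every monic factor of $\theta$ in $\Omega[z]$ lies in $\Omega_\infty[z]$.
\item Let $\theta_1(x,z)\in\FF[x][z]$ be primitive and divide $\theta$ in $\Omega[z]$. Then $C_f$ has a base point over each root of $\theta_1(x,x)$.
\end{enumerate}
\end{prop}

\begin{proof}
(1) Applying $\partial_y$ to \eqref{Eq:Phi} gives $v(z)=\eta(z)+(\partial_yb)(z-x)\theta(z)$, where $\eta(z)=(\partial_y\Phi)(z,b(z-x))$ and $\eta(x)=1$. The coefficients of $\eta$ and $\theta$ have degree $o(q)$, because $\deg b<k$. In particular, $\theta(x^q)\neq0$. Put $R(z)=\eta(z)/((z-x)\theta(z))$. By \eqref{Eq:v}, $\partial_yb=-R(x^q)$. Result \ref{Res:Degrees} (2) and Lemma \ref{Lm:Poles} give $\deg_zR\leq1$.

Since $R$ has a pole at $z=x$, it follows that $\eta$, and hence $v$, is $\theta$ times a polynomial of degree at most one. That polynomial is determined by \eqref{Eq:v}. The degree of $\Theta$ follows from \eqref{Eq:deg v}.

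(2) We have $v/\partial_yc_1\in\Omega_\infty[z]$ by Lemma \ref{Lm:Relation} (1), and $\Omega_\infty$ is algebraically closed in $\Omega$.

(3) Let $\theta_0(x,z)\in\FF[x][z]$ be the primitive multiple of $\theta$. Then $uv=-\theta_0(x,z)(z-x^q)/\theta_0(x,x)$, and the numerator is primitive. So each root of $\theta_0(x,x)$ is a pole of some $uv_j$, and Lemma \ref{Lm:Poles} applies. By Gauss's lemma, $\theta_1(x,x)$ divides $\theta_0(x,x)$.
\end{proof}

\section{The linear bound}\label{Sec:Proof}

Since $k\geq2$, the polynomial $\Theta$ is not constant. We use its factors to construct a curve that is forbidden by Lemma \ref{Lm:Final}.

\subsection{Vertical factors and constant critical values}

\begin{lm}\label{Lm:Vertical}
The polynomial $\Theta$ has no non-constant factor in $L[z]$. Consequently, no root of $\theta$ is algebraic over $L$.
\end{lm}

\begin{proof}
Suppose that $\vartheta\in L[z]$ is a monic non-constant factor of $\Theta$. It divides $\theta$. Let $\theta_1=\sum_ia_i(x)z^i$ be the primitive multiple of its restriction to $C_f$, and let $h=\max_i\deg a_i$. By Proposition \ref{Prop:theta} (2), the $a_i$ are $J$th powers for some power $J>k$ of $p$.

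The non-zero terms $a_i(x)x^i$ have distinct degrees modulo $J$. Hence $\theta_1(x,x)$ has degree at least $\max\{h,1\}$. For $x_1\in\FF$, we have $\theta_1(x,x)\equiv\theta_1(x_1,x)$ modulo $(x-x_1)^J$, and $\theta_1(x_1,x)$ is non-zero of degree less than $k$. So all roots of $\theta_1(x,x)$ have multiplicity less than $k$. By Proposition \ref{Prop:theta} (3), they give at least $\max\{h,1\}/k$ base points on $C_f$.

By Lemma \ref{Lm:Counting} (4), the coefficients of $\vartheta$ have height $O(h)$. Let $\delta\in\FF[x,y]$ be their least common denominator. Then $N=\delta\vartheta(x)$ is a global polynomial of height $O(h+1)$, and it is non-zero because $\theta(x)=1$. Its restriction to $C_f$ is divisible by $\theta_1(x,x)$. This contradicts Lemma \ref{Lm:Final}.

For the last statement, let $z_0$ be a root of $\theta$ that is algebraic over $L$. Then $z_0\neq x$, and $b$ is transcendental over $L(z_0)$. So $\Theta(z_0,s)=0$, and the minimal polynomial of $z_0$ divides $\Theta$.
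\end{proof}

\begin{lm}\label{Lm:Constant}
If $N\in K_0[z,Y]$ is non-zero, then $\Theta$ and $N(z,\Phi)$ are coprime in $L[z,s]$.
\end{lm}

\begin{proof}
Otherwise $\theta(z)$ and $N(z,f(z))$ have a common root $z_0$. The second polynomial has constant coefficients, and it is non-zero since $N(x,y)\neq0$ in $K$. So $z_0$ is a constant. By Proposition \ref{Prop:theta} (3), applied to $z-z_0$, the curve $C_f$ has a base point over $(z_0,f(z_0))$. This point lies on the curve $N(x,y)=0$, which has bounded height. This contradicts Lemma \ref{Lm:Final}.
\end{proof}

\subsection{Decomposing the equation}

By Lemma \ref{Lm:Vertical}, $\Phi$ has degree at least $2$ in $s$. We regard it as a polynomial in $s$ over $L(z)$, and write
\[
\Phi=\Psi\circ\Phi_1,\qquad\Psi\in L(z)[T],\quad\Phi_1\in L(z)[s],
\]
with $r=\deg\Psi\geq2$ as small as possible. A prime on $\Psi$ denotes the derivative in $T$. We have $\Psi'\neq0$ because $\Theta\neq0$. We may apply an affine substitution over $L(z)$ to $\Psi$, if we change $\Phi_1$ accordingly.

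\begin{lm}\label{Lm:Ramified}
The polynomial $\Psi'$ has positive degree.
\end{lm}

\begin{proof}
Otherwise we can normalise so that $\Psi'=1$ and $\Phi_1$ has no constant term in $s$. Then $\Theta=\partial\Phi_1/\partial s$. Write $\Psi=\sum_i\psi_iT^i$. Extend each place $\nu$ of $L(z)/L$ to a Gauss valuation on $L(z)[s]$, with $\nu(s)=0$ if $\nu$ is finite, and $\nu(s)=\nu(z)=-1$ if $\nu$ is infinite. The initial form of $\Phi_1$ has positive degree in $s$, so the initial forms of the $\psi_i\Phi_1^i$ cannot cancel. Therefore
\[
\nu(\psi_r)\geq\nu(\Phi)-r\nu(\Phi_1),\qquad\text{while}\qquad\nu(\Phi_1)\leq\nu(\Theta)+\nu(s).
\]
If $\nu$ is finite, then $\nu(\Phi)\geq0$, and $\nu(\Theta)=0$ by Lemma \ref{Lm:Vertical}. So $\nu(\psi_r)\geq0$. If $\nu$ is infinite, then $\nu(\Phi)\geq-k$ and $\nu(\Theta)=1-k$, so $\nu(\psi_r)\geq(r-1)k>0$. Thus $\psi_r=0$, a contradiction.
\end{proof}

Let $\Gamma$ be the group of affine substitutions of $T$, over the algebraic closure of $L(z)$, that fix $\Psi$. It is finite. Since $\Psi'\neq0$, the stabiliser of $\Psi$ has trivial Lie algebra. It is therefore reduced, and the elements of $\Gamma$ are defined over the separable closure.

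\begin{lm}\label{Lm:Symmetry}
The group $\Gamma$ is not trivial.
\end{lm}

\begin{proof}
Suppose that it is. We show that $\Psi$ can then be defined over $K_0(z)$.

Consider the ideal of polynomial relations over $L(z)$ between the coefficients of $\Psi(UT+V)$, where $U$ and $V$ are indeterminates. It defines the closure of the orbit of $\Psi$ under the affine group. The coefficients of its reduced Gr\"obner basis are rational functions in $z$. Let $\alpha$ be the finite set of all their coefficients in $L$. All orbits of polynomials of degree $r$ have dimension two, so the orbit of $\Psi$ is the part of its closure where the leading coefficient is non-zero. It is thus defined over $K_0(\alpha,z)$, and it is a torsor under the affine group. By Hilbert's Theorem 90 it has a rational point. So we may assume that $\Psi\in K_0(\alpha,z)[T]$.

\medskip
\noindent\emph{Claim: $\alpha\subset K_0$.}
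Suppose not. Let $J$ be the level of $\alpha$, let an asterisk denote $J$th roots, and put $Q=q/J$. Then $\alpha^*\subset L_h$ with $1\leq h=o(Q)$. Choose $\partial\in\{\partial_x,\partial_y\}$ that does not kill all of $\alpha^*$.

By \eqref{Eq:Phi}, the element $\sigma=\Phi_1(x^q,ub)\in K$ satisfies $\Psi(x^q,\sigma)=y^q$. It is a simple root of this equation, because $\theta(x^q)\neq0$. So $\sigma$ is both separable and purely inseparable over $\FF(x^J,y^J)$, and hence is a $J$th power. We obtain
\begin{equation}\label{Eq:Descent}
\Psi^*(x^Q,\sigma^*)=y^Q,\qquad\text{and hence}\qquad\partial\sigma^*=R(x^Q,\sigma^*),\quad\text{where }R=-\frac{\partial\Psi^*}{(\Psi^*)'}.
\end{equation}
As $x^Q$ is transcendental over $L_h$, substituting $z=x^Q$ does not change degrees in $T$.

Regard \eqref{Eq:Descent} as a pair of identities between rational functions of $y$ over $\FF(x)$. The coefficients have degree $O(h)$ in $y$. The first identity shows that $\deg_y\sigma^*=Q/r+O(h)$, and that the finite poles of $\sigma^*$ have total order $O(h)$. Applying $\partial$ at most doubles the order of a finite pole, and does not increase the order of the pole at infinity. So both $\partial\sigma^*$ and $\partial\sigma^*+\sigma^*$ have degree at most $\deg_y\sigma^*+O(h)$ in $y$. By Result \ref{Res:Degrees} (2), both $R$ and $R+T$ have degree at most one in $T$. Hence $R$ is a polynomial of degree at most one, that is,
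\[
\partial\Psi^*=(a_1T+a_0)(\Psi^*)'\qquad\text{with }a_0,a_1\in L_h(z).
\]
So $\partial$ acts on $\Psi^*(UT+V)$ in the same way as $a_1U\partial_U+(a_1V+a_0)\partial_V$. It follows that the ideal of relations between the coefficients of $\Psi^*(UT+V)$ is stable under $\partial$. If $\Lambda$ is in its reduced Gr\"obner basis, then $\partial\Lambda$ lies in the ideal and has no monomial in the initial ideal. Hence $\partial\Lambda=0$. But then $\partial$ kills $\alpha^*$. This proves the claim.

\medskip
Now $\Psi\in K_0(z)[T]$. Let $N\in K_0[z,Y]$ be the numerator of $\Res_T(Y-\Psi,\Psi')$, which is non-zero. By Lemma \ref{Lm:Ramified}, $\Psi'\circ\Phi_1$ has a root $s_0$ in the algebraic closure of $L(z)$. Both $\Theta$ and $N(z,\Phi)$ vanish at $s_0$, contradicting Lemma \ref{Lm:Constant}.
\end{proof}

\begin{lm}\label{Lm:Power}
There are a bounded integer $m>1$ prime to $p$, coprime $e_1,e_2\in L[z]$ with $e_2$ monic, a non-zero $a\in L$, and a non-constant factor $\Phi_2$ of $\Theta$ in $L[z,s]$, such that
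\[
e_2\Phi-e_1=a\Phi_2^m.
\]
The coefficients of $e_1$ and $e_2$ do not all lie in $K_0$.
\end{lm}

\begin{proof}
The ring of $\Gamma$-invariant polynomials is generated by $\Pi=\prod_{\gamma\in\Gamma}\gamma(T)$, which lies in $L(z)[T]$. By Lemma \ref{Lm:Symmetry} and the minimality of $r$, the polynomial $\Psi$ is linear in $\Pi$.

Let $\Gamma_0$ be the subgroup of translations, and $\Pi_0=\prod_{\gamma\in\Gamma_0}\gamma(T)$. This polynomial is additive, so its derivative is constant. By Lemma \ref{Lm:Ramified}, $\Gamma\neq\Gamma_0$. Thus $\Gamma/\Gamma_0$ is cyclic of some order $m>1$ prime to $p$. It acts faithfully on $\Pi_0$ by affine maps, with a fixed value $c$. Hence $\Psi=e+\psi_r(\Pi_0-c)^m$ over the separable closure. Here $e$ is the only critical value of $\Psi$, and $\Pi_0-c$ is the monic $m$th root of $(\Psi-e)/\psi_r$. Both are therefore Galois invariant, and so defined over $L(z)$.

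Write $e=e_1/e_2$ in reduced form. By Gauss's lemma, $e_2\Phi-e_1=a\Phi_2^m$ with $a\in L[z]$ and with $\Phi_2\in L[z][s]$ primitive. Differentiating in $s$ shows that $a\Phi_2$ divides $e_2\Theta$. Both $a$ and $\Phi_2$ are coprime to $e_2$, so they divide $\Theta$. Lemma \ref{Lm:Vertical} gives $a\in L$. The last statement follows from Lemma \ref{Lm:Constant} with $N=e_2Y-e_1$.
\end{proof}

\subsection{Proof of the main theorem}

It remains to exclude the situation of Lemma \ref{Lm:Power}.

\bigskip
\noindent\textbf{Theorem \ref{Thm:Main}.}
\textit{For every $k\geq2$ there is a constant $C_k$ such that, for all prime powers $q$, every $k$-intersecting family in $\forms$ has at most $C_kq$ members.}

\begin{proof}
Suppose not, and use the notation of Lemma \ref{Lm:Power}. Substituting $s=b(z-x)$ gives
\begin{equation}\label{Eq:Power}
e_2(z)f(z)-e_1(z)=a\,w(z)^m,
\end{equation}
where $w\in K[z]$ is a non-constant factor of $\theta$. Let $J$ be the level of the coefficients of $e_1$ and $e_2$, let an asterisk denote $J$th roots of coefficients, and put $Q=q/J$. Let $h$ be the largest height of a coefficient of $e_1^*$ or $e_2^*$, so that $1\leq h=o(Q)$. Choose $\partial\in\{\partial_x,\partial_y\}$ with $\partial(e_1^*/e_2^*)\neq0$. Define
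\[
\Xi=e_2^*f^*-e_1^*,\qquad\Xi_1=(\partial e_2^*)f^*-\partial e_1^*,\qquad N=e_2^*(x^Q)\,y^Q-e_1^*(x^Q).
\]
The polynomials $\Xi,\Xi_1\in\Omega[z]$ have coefficients of degree $O(h)$, and $\Xi$ is not constant. The function $N\in K$ has height $O(Q)$, and its denominator has height $O(h)$. In $\Omega$ we have
\begin{equation}\label{Eq:N}
N=\Xi(x^Q),\qquad\partial N=\Xi_1(x^Q),\qquad N^J=a\,w(x^q)^m.
\end{equation}

\medskip
\noindent\emph{Claim 1: No root of $\Xi$ is algebraic over $L_h$. On the affine part of $C_f$, the function $N$ has at least $Q-O(h)$ zeros, and shares only $O(h)$ of them with $\partial N$, counting multiplicities.}

Suppose that $\Xi$ shares a factor with a non-zero polynomial over $L_h$. Raising coefficients to the $J$th power, we see that $w$ shares a factor with a non-zero polynomial over $L$. This contradicts Lemma \ref{Lm:Vertical}. Now
\[
e_2^*\Xi_1-(\partial e_2^*)\Xi=e_1^*\,\partial e_2^*-e_2^*\,\partial e_1^*
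\]
is a non-zero polynomial over $L_h$. So $\Xi$ and $\Xi_1$ are coprime, and Result \ref{Res:Degrees} (3) applies.

\medskip
\noindent\emph{Claim 2: $J$ is unbounded.}

Let $N_0,N_1\in\FF[x,y]$ be the numerators of $N$ and $\partial N$, and let $a_0$ be the product of the numerator and denominator of $a$. The last identity in \eqref{Eq:N} holds in $K$, and $m\nmid J$. So every simple irreducible factor of $N_0$ divides $a_0$. A factor of multiplicity $\mu\geq2$ divides $N_1$ at least $\mu-1$ times. Hence $N_0$ divides $a_0N_1^2$. Restricting to $C_f$ and using Claim 1, we get $Q\leq\hgt a_0+O(h)$. Thus $Q=o(q)$, as claimed.

\medskip
\noindent\emph{Claim 3: Some monic irreducible factor of $\Xi$ does not lie in $\Omega_\infty[z]$.}

Otherwise $\Xi$ has a root $t$ that is algebraic over $\Omega_\infty$. All Hasse derivatives of positive order vanish on $t$ and on $(e_1^*/e_2^*)(t)=f^*(t)$. By Claim 1 and Lemma \ref{Lm:Differentiate}, all $f^{[i]}(x)$ lie in $L_h(t)$. So $G_i(b)$ is algebraic over $L_h(b)$, which means that $Y-G_i(T)$ divides a non-zero polynomial in $L_h[T,Y]$.

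If a factor of a non-zero polynomial over $L_h$ has one coefficient equal to $1$, then all its coefficients are algebraic over $L_h$. As $L_h$ is algebraically closed in $L$, we get $G_i\in L_h[T]$, and so $\Phi\in L_h[z,s]$. The same argument applies to the factor $e_2Y-e_1$ of $\Res_s(Y-\Phi,\Theta)$, and gives $e_1,e_2\in L_h[z]$. But these polynomials have a coefficient of height $Jh$. This contradicts Claim 2.

\medskip
Let $\Xi_0$ be a factor as in Claim 3. Its coefficients have bounded level $J_0$. Taking their $J_0$th roots gives a monic irreducible polynomial $\Xi_2$ whose coefficientwise derivative $\dd\Xi_2$ is non-zero. This derivative has smaller degree, so it is coprime to $\Xi_2$. The derivative of $\Xi_2(x^{Q/J_0})$ is $(\dd\Xi_2)(x^{Q/J_0})$. By Result \ref{Res:Degrees} (3), the function $\Xi_0(x^Q)=\Xi_2(x^{Q/J_0})^{J_0}$ therefore has at least $Q/J_0-O(h)$ \emph{distinct} affine zeros on $C_f$.

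We discard $O(h)$ of these points, namely those where
\begin{itemize}
\item the denominator of a coefficient of $e_1^*$ or $e_2^*$ vanishes,
\item a coefficient of $\Xi/\Xi_0$ has a pole, or the leading coefficient of $\Xi$ vanishes,
\item $\partial N$ vanishes (here we use Claim 1).
\end{itemize}
Every remaining point $P$ is a smooth point of the curve $N_0=0$. Let $\tilde P$ be the point of $C_f\subset S$ over $P$. The divisor of $N$ on $S$ has a component of multiplicity one through $\tilde P$. This is $E_P$ if $P\in\pts$, and the component of $N_0=0$ through $P$ otherwise.

Suppose that $\tilde P$ is not a base point. Then the leading coefficient $c\in K$ of $e_2\phi-e_1$ is regular at $\tilde P$. It does not vanish there, since on $C_f$ it is the $J$th power of the leading coefficient of $\Xi$. By \eqref{Eq:Power} and \eqref{Eq:N}, $N^J/c$ is an $m$th power in $K$. Its order along the above component is $J$, so $m$ divides $J$. This is false.

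Hence $C_f$ contains at least $Q/J_0-o(Q)$ base points over the curve $N_0=0$, which has height $O(Q)$. This contradicts Lemma \ref{Lm:Final}.
\end{proof}

\section{Large families and additive families}\label{Sec:Constant}

The construction below extends to all degrees the lower bound $(3q-1)/2$ that is known for $k=2$ \cite{BB,thesis}.

\begin{proof}[Proof of Proposition \ref{Prop:Constant}]
(1) Let $\chi\colon\fq^*\to\mathbb Z/k$ be a surjective homomorphism. Then $\chi(-1)$ is $0$ if $k$ is odd, and $k/2$ if $k$ is even. We need values $M_{li}\in\mathbb Z/k$, for distinct $l,i\in\mathbb Z/(k+1)$, that are distinct for fixed $l$ and satisfy $M_{il}=M_{li}+\chi(-1)$. For odd $k$, take a proper edge colouring of the complete graph on $k+1$ vertices with $k$ colours. For even $k$, put $M_{l,l+j}=j$ and $M_{l+j,l}=j+k/2$ for $1\leq j\leq k/2$.

For large $q$, Weil's bound on character sums \cite[Theorem 5.41]{LN} allows us to choose distinct $a_0,\dots,a_k\in\fq$ successively, so that $\chi(a_l-a_i)=M_{li}$. Put $f_i=\prod_{l\neq i}(x-a_l)$ and
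\[
\mf=\{0\}\cup\{\lambda f_i:0\leq i\leq k,\ \chi(\lambda)=0\}.
\]
This family has the required size. A difference of two members is either a multiple of some $f_i$, or has the form
\[
\lambda f_i-\mu f_j=\big(\lambda(x-a_j)-\mu(x-a_i)\big)\prod_{l\neq i,j}(x-a_l)
\]
with $i\neq j$. The first factor has one root in $\PP^1(\fq)$. This root is none of the $a_l$ with $l\neq i,j$, because $M_{li}\neq M_{lj}$. So $\mf$ is $k$-intersecting.

(2) Write $q=p^r$, and suppose that the family contains an $\FF_p$-subspace $U$ with basis $f_0,\dots,f_r$. Let $V(x,z)$ be the determinant with first row $(f_j(z))_j$ and further rows $(f_j(x)^{p^i})_j$ for $1\leq i\leq r$. Up to a scalar, it does not depend on the basis. It is non-zero, since $V(x,x)$ is a Moore determinant, and it satisfies $V(x,x^q)=0$.

Up to a scalar, each cofactor of the first row is the $p$th power of a product of representatives of the one-dimensional subspaces of a hyperplane of $U$. We regard the cofactors as forms of degree $k(p+\dots+p^r)$. For $a\in\PP^1(\fq)$, let $n_a$ be the number of one-dimensional subspaces of $U$ that vanish at $a$. Then $n_a\geq1$ because $|U|>q$, and $\sum_an_a=k(1+p+\dots+p^r)$. A hyperplane contains at least $(n_a-1)/p$ of these subspaces, so every cofactor vanishes to order at least $n_a-1$ at $a$. After removing these common zeros, the degree of $V$ in $x$ is at most
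\[
k(p+\dots+p^r)-\sum_a(n_a-1)=q+1-k<q.
\]
But the resulting polynomial is still divisible by $z-x^q$, a contradiction.
\end{proof}

\section{Conclusion}\label{Sec:Conclusion}

Together with Result \ref{Res:Known}, Theorem \ref{Thm:Main} shows that for fixed $k\geq2$ and every $1\leq t\leq k$, the largest $t$-intersecting families in $\forms$ have size of order $q^{k+1-t}$. For $t=k$ the leading constant remains unknown.

\begin{prob}
For fixed $k\geq2$, does every $k$-intersecting family in $\forms$ have at most $\left(1+\frac1k+o(1)\right)q$ members?
\end{prob}

Our proof needs $k$ to be fixed, whereas the bound for additive families does not depend on $k$.

\begin{prob}
Can $C_k$ be chosen independently of $k$?
\end{prob}

Lemma \ref{Lm:Extension} uses little about the curves, apart from the fact that they meet transversally in rational points.

\begin{prob}
Fix $d\geq2$. Does every family of smooth plane curves of degree $d$ over $\fq$, any two of which meet in $d^2$ rational points, have size $O(q)$?
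\end{prob}

\end{document}
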